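\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}

\begin{document}
\title[Repeated generalized polygonal numbers]{A short proof of the polygonal number theorem for repeated generalized polygonal numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banerjee et al.\ determined how many generalized $m$-gonal numbers are needed to represent every positive integer, both without repeats and when all but $r-1$ of the summands are repeated $r$ times. We deduce their theorem, with wider ranges for $m$, from the three-square theorem. One observation treats every $r$: if a weighted sum of generalized $m$-gonal numbers has $d,d,d,d,d$ or $d,d,d,d,5d$ among its coefficients, then its set of values is closed under adding $d(m-2)$.
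\end{abstract}
\maketitle

\section{Introduction}

The polygonal number theorem, asserted by Fermat in 1638, says that for $m\geq 3$ each positive integer is a sum of $m$ of the numbers
\[
P_m(x):=\frac{(m-2)x^2-(m-4)x}{2},\qquad x=0,1,2,\dots.
\]
Lagrange settled $m=4$, Gauss settled $m=3$, and Cauchy \cite{Cauchy} settled the rest. Guy \cite{Guy} asked how many summands are needed if $x$ ranges over $\Z$, in which case $P_m(x)$ is called a \emph{generalized $m$-gonal number}. Banerjee, Batavia, Kane, Kyranbay, Park, Saha, So, and Varyani \cite{BBK} answered this for $m\notin\{7,9\}$, and they also treated repeated summands. Our purpose is to give a short proof of their theorem.

For $\bm{a}\in\N^{\ell}$, the sum
\[
P_{m,\bm{a}}(\bm{x}):=\sum_{j=1}^{\ell}a_jP_m(x_j),\qquad \bm{x}\in\Z^{\ell},
\]
is said to \emph{represent} its values, and to be \emph{universal} if these include all positive integers. Write $\ell_m$ for the least $\ell$ such that $\bm{a}=(1,\dots,1)$ gives a universal sum. For $r\geq 2$, write $\ell_{m,r,r-1}$ for the least $\ell=r-1+s$ such that
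\begin{equation}\label{eqn:a}
\bm{a}=(\underbrace{1,\dots,1}_{r-1},\underbrace{r,\dots,r}_{s})
\end{equation}
gives a universal sum.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item If $m\neq 7$, then
\[
\ell_m=\begin{cases} m-4&\text{if }m\geq 9,\\ 3&\text{if }m\in\{3,5,6\},\\ 4&\text{if }m\in\{4,8\}.\end{cases}
\]
\item If $5\leq r<m-3$, then
\[
\ell_{m,r,r-1}=\ceil{\frac{m-3}{r}}+r-2.
\]
\item For $r\in\{2,3,4\}$ the values are
\begin{align*}
\ell_{m,2,1}&=\floor{\frac m2}\quad\text{for }m\geq 12,\\
\ell_{m,3,2}&=\begin{cases} m-2&\text{for }m\geq 9\text{ with }m\not\equiv 2\pmod 3,\\ \frac{2m-4}{3}&\text{for }m\geq 14\text{ with }m\equiv 2\pmod 3,\end{cases}\\
\ell_{m,4,3}&=\ceil{\frac{m-2}{4}}+2\quad\text{for }m\geq 23.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{remarks}
\leavevmode
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
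\item This contains all of \cite[Theorem 1.1]{BBK}. There, part (1) omits $m=9$, part (2) requires $m\geq 78$ if $r=5$ and $m\geq 93$ if $r=6$, and the four formulas in part (3) require $m\geq 14$, $10$, $14$, and $62$, respectively.
\item Most of the additional range is known. Parts (1) and (2) and the formula for $r=2$ appear in this form in Park \cite[Theorem 4.2]{Park}, together with $\ell_7=4$. Kim \cite{Kim} has the formula for $r=2$ for all $m\geq 10$. For $r=3$ and $r=4$, the ranges in \cite{Park} are those of \cite{BBK}.
\end{enumerate}
\end{remarks}

Apart from the five small values of $m$ in part (1), all of the upper bounds come from the following translation property.

\begin{theorem}\label{thm:shift}
Let $m\geq 3$ and $d\in\N$, and suppose that five of the entries of $\bm{a}$ are $d,d,d,d,cd$ with $c\in\{1,5\}$. If $P_{m,\bm{a}}$ represents $n$, then it represents $n+d(m-2)$. In particular, $P_{m,\bm{a}}$ is universal as soon as it represents every $n$ with $0\leq n<d(m-2)$.
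\end{theorem}

Let us compare this with the earlier proofs. In \cite{BBK}, five variables are set aside to produce the multiples of $m-2$, by way of the Siegel--Weil theorem. The other variables are then too few to reach certain residue classes, and most of that paper is spent on the resulting exceptions. Theorem \ref{thm:shift} sets no variable aside, so these exceptions do not arise. Kim \cite{Kim} reproves $\ell_m=m-4$ with lattices of class number one and computer checks, and quotes \cite{BBK} for $r=2$ and $m\geq 14$.

The closest work is that of Park \cite{Park}. She studies representations of binary lattices by quaternary ones, obtaining Lemma \ref{lem:Cauchy} below among other results. Calculations for the individual quintuples of coefficients then show that certain quinary sums represent a block of consecutive integers near each multiple of $m-2$, and these blocks are extended using the other variables. The last assertion of Theorem \ref{thm:shift} for $d=1$ is essentially contained in \cite[Theorem 3.6]{Park}. Here the blocks and the separate calculations are replaced by one identity, \eqref{eqn:key}, which applies to an arbitrary representation. Since the resulting property survives both scaling and the addition of further summands, it also reduces the upper bounds for $r=2,3,4$ to one short table. No lattice theory or machine computation is used.

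Lemma \ref{lem:Cauchy} and the use of a spare summand to correct a parity go back to Cauchy; see also \cite{Dickson,Nathanson}. The case $c=1$ of Lemma \ref{lem:step} can also be read off from the known description of the sums of five integers with a given sum of squares \cite{Hoffmann}. The lower bounds, which were already short, use the test integers of \cite{Guy} and \cite{BBK}.

Section \ref{sec:prelim} contains the proof of Theorem \ref{thm:shift}. Parts (1) and (2) of Theorem \ref{thm:main} are deduced in Section \ref{sec:large}, and part (3) in Section \ref{sec:small}.

\section{Preliminaries}\label{sec:prelim}

We have $P_m(-x)-P_m(x)=(m-4)x$ and $P_m(x+1)-P_m(-x)=2x+1$. For $m\geq 5$, the five smallest generalized $m$-gonal numbers are therefore
\begin{equation}\label{eqn:values}
0,\quad 1,\quad m-3,\quad m,\quad 3m-8,
\end{equation}
attained at $x=0,1,-1,2,-2$. Only $0$ and $1$ lie below $m-3$, which gives Guy's observation:
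\begin{equation}\label{eqn:Guy}
\text{if $P_{m,\bm{a}}$ represents $n$ and $n\leq m-4$, then $n\leq a_1+\dots+a_{\ell}$.}
\end{equation}

Our arithmetic input is the three-square theorem (see \cite[Art.~291]{Gauss}). Its second assertion is needed only for $m=5$.

\begin{theorem}[Legendre, Gauss]\label{thm:three}
A non-negative integer is a sum of three squares unless it has the form $4^k(8j+7)$ with integers $j,k\geq 0$. If it is congruent to $3$ modulo $8$, then the three squares may be chosen with greatest common divisor $1$.
\end{theorem}

We recall Cauchy's lemma, in the form given by Goldmakher and Pollack \cite{GP}, along with its classical proof.

\begin{lemma}\label{lem:Cauchy}
Let $A$ and $B$ be integers of the same parity such that $4A-B^2$ is a sum of three squares. Then there are integers $y_1,\dots,y_4$ with
\[
y_1^2+\dots+y_4^2=A,\qquad y_1+\dots+y_4=B.
\]
The hypothesis holds whenever $A$ and $B$ are odd and $4A-B^2\geq 0$.
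\end{lemma}

\begin{proof}
Write $4A=B^2+t^2+u^2+v^2$. Reduction modulo $4$ shows that $B,t,u,v$ have the same parity. If they are odd, we arrange that $4\mid B+t+u+v$ by changing the sign of $v$ if necessary. If they are even, this is automatic, because $\frac12(B+t+u+v)\equiv A\equiv 0\pmod 2$. Now
\[
\frac{B+t+u+v}{4},\quad \frac{B+t-u-v}{4},\quad \frac{B-t+u-v}{4},\quad \frac{B-t-u+v}{4}
\]
are integers with the required properties. For odd $A$ and $B$ we have $4A-B^2\equiv 3\pmod 8$, so the last assertion follows from Theorem \ref{thm:three}.
\end{proof}

The main step does not involve $m$. Fix $c\in\{1,5\}$ and put
\[
Q(\bm{x}):=x_1^2+\dots+x_4^2+cx_5^2,\qquad L(\bm{x}):=x_1+\dots+x_4+cx_5.
\]

\begin{lemma}\label{lem:step}
For every $\bm{x}\in\Z^5$ there is a $\bm{y}\in\Z^5$ with $Q(\bm{y})=Q(\bm{x})+2$ and $L(\bm{y})=L(\bm{x})$.
\end{lemma}

\begin{proof}
Put $A:=x_1^2+\dots+x_4^2+2$, $B:=x_1+\dots+x_4$, and $D:=4A-B^2$. Then $A\equiv B\pmod 2$, and $D>0$ by the Cauchy--Schwarz inequality. If $D$ is a sum of three squares, we keep $y_5=x_5$ and apply Lemma \ref{lem:Cauchy}.

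Otherwise $A$ and $B$ are even and $D=4^k(8j+7)$. We then take $y_5=x_5+\varepsilon$, where $\varepsilon=\pm1$ is chosen with $\varepsilon(B-4x_5)\geq 0$. It suffices to apply Lemma \ref{lem:Cauchy} to
\[
A':=A-c(2\varepsilon x_5+1),\qquad B':=B-c\varepsilon.
\]
These are both odd, so we only need the positivity of
\begin{equation}\label{eqn:key}
4A'-(B')^2=D-c^2+2c\bigl(|B-4x_5|-2\bigr).
\end{equation}
If $B\equiv 2\pmod 4$, then $|B-4x_5|\geq 2$, and $4\mid D$ forces $D\geq 28>c^2$. If $4\mid B$, then $8\mid D$ forces $D\geq 112>c^2+4c$. In both cases \eqref{eqn:key} is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shift}]
In a representation of $n$, the five terms in question contribute
\[
\frac d2\bigl((m-2)Q(\bm{x})-(m-4)L(\bm{x})\bigr)
\]
for some $\bm{x}\in\Z^5$. Replacing $\bm{x}$ by the vector $\bm{y}$ of Lemma \ref{lem:step} increases this by $d(m-2)$. The last assertion follows by induction.
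\end{proof}

\section{The polygonal number theorem for \texorpdfstring{$r=1$}{r=1} and large \texorpdfstring{$r$}{r}}\label{sec:large}

In this section Theorem \ref{thm:shift} is used with $d=1$.

\subsection{The case \texorpdfstring{$r=1$}{r=1}}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
For $m\geq 8$, taking $n=m-4$ in \eqref{eqn:Guy} gives $\ell_m\geq m-4$. A sum of $m-4$ generalized $m$-gonal numbers represents $0,1,\dots,m-4$ and $m-3=P_m(-1)$. If $m\geq 9$, then it has at least five terms, so it is universal by Theorem \ref{thm:shift}.

The other five values of $m$ are quoted from the literature in \cite{BBK}. The case $m=4$ is Lagrange's theorem, together with the fact that $7$ needs four squares. For completeness, we include the standard arguments for the remaining four.

For $m\in\{3,5,6\}$ we use
\[
8P_3(x)+1=(2x+1)^2,\quad 8P_6(x)+1=(4x-1)^2,\quad 24P_5(x)+1=(6x-1)^2.
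\]
The first two expressions run through all odd squares, and the third through all squares prime to $6$. By Theorem \ref{thm:three}, each of $8n+3$ and $24n+3$ is a sum of three squares with no common factor, and these are necessarily odd. For $24n+3$, either all or none of them are divisible by $3$, so none is. Three summands thus suffice. Two summands miss $5$ if $m\in\{3,6\}$, and they miss $11$ if $m=5$.

For $m=8$ we must show that four summands suffice, which is a theorem of Sun \cite{Sun}. Since $P_8(1-2x)=4P_8(x)+1$, a representation of $n\geq0$ yields one of $4n+4$. By induction we need only treat $n>0$ with $4\nmid n$. Write $n=6k+B$ with $-1\leq B\leq 4$, and put $A:=2k+B$. Then $A\equiv n\pmod 4$ and
\[
4A-B^2=8k+B(4-B)\geq 0,
\]
because $k\geq 0$, with $k\geq 1$ if $B=-1$. Either $A$ and $B$ are odd, or they are even and $A-(B/2)^2\equiv 1$ or $2\pmod 4$. In both cases $4A-B^2$ is a sum of three squares, and Lemma \ref{lem:Cauchy} gives $\sum_{j=1}^4P_8(y_j)=3A-2B=n$.
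\end{proof}

\subsection{The case of large \texorpdfstring{$r$}{r}}

From now on $\bm{a}$ is the vector \eqref{eqn:a}, and
\[
w:=r-1+rs
\]
is the sum of its entries. For $m\geq 5$, universality requires $w\geq m-4$ by \eqref{eqn:Guy}. In terms of $\ell=r-1+s$, this inequality is equivalent to
\begin{equation}\label{eqn:lower}
\ell\geq\ceil{\frac{m-3}{r}}+r-2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
We show that the condition $w\geq m-4$ is also sufficient. Vectors with entries in $\{0,1\}$ represent $0,1,\dots,w$, and $m-3=P_m(-1)$ is represented as well. If $r\geq 6$, then $\bm{a}$ begins with $1,1,1,1,1$. If $r=5$, then it begins with $1,1,1,1,5$, since $w\geq m-4\geq r$ forces $s\geq 1$. Theorem \ref{thm:shift} now gives universality.
\end{proof}

\section{Small choices of \texorpdfstring{$r$}{r}}\label{sec:small}

For $r\in\{2,3,4\}$ we use Theorem \ref{thm:shift} with $d=r$ and $c=1$. Let $S$ be the set of sums of $r-1$ generalized $m$-gonal numbers.

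\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
\emph{Upper bounds.} The asserted values of $\ell$ correspond to the values of $s$ in Table \ref{tab:cover}, and the hypotheses on $m$ give $s\geq 5$. By Theorem \ref{thm:shift}, it is enough to represent the integers $0\leq n<r(m-2)$. The last $r$ of these are $rP_m(-1)+i$ with $0\leq i\leq r-1$, so we may assume that $n<r(m-3)$.

If $R\subseteq S$ is a complete system of residues modulo $r$, then every $n$ with
\begin{equation}\label{eqn:interval}
\max R-(r-1)\leq n\leq \min R+w
\end{equation}
is represented. Indeed, take $u\in R$ with $u\equiv n\pmod r$. Then $-r<n-u<r(s+1)$, so $n=u+rj$ with $0\leq j\leq s$.

Table \ref{tab:cover} lists such systems $R$ and the intervals that \eqref{eqn:interval} provides. Each element of each $R$ is a sum of $r-1$ of the numbers \eqref{eqn:values}; for instance, the fourth system for $r=4$ consists of $2(m-3)+1$, $(m-3)+m$, $(m-3)+m+1$, and $m+m$, and the fifth consists of $3(m-3)$ and $(3m-8)+i$ with $0\leq i\leq 2$. In every case the intervals cover $0\leq n<r(m-3)$.

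\begin{table}[ht]
\caption{Representing the integers below $r(m-3)$}\label{tab:cover}
\centering\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|l|l|}
\hline
Case & $s$ & $w\geq$ & $R$ & Integers represented\\
\hline\hline
$r=2$ & $\floor{\frac m2}-1$ & $m-2$ & $0,\ 1$ & $[0,\,m-2]$\\
 & & & $m-3,\ m$ & $[m-1,\,2m-5]$\\
\hline
$r=3$, $3\nmid m-2$ & $m-4$ & $3m-10$ & $0,\ 1,\ 2$ & $[0,\,3m-10]$\\
\hline
$r=3$, $3\mid m-2$ & $\frac{2m-10}{3}$ & $2m-8$ & $0,\ 1,\ 2$ & $[0,\,2m-8]$\\
 & & & $m,\ m+1,\ 2m-6$ & $[2m-8,\,3m-8]$\\
\hline
$r=4$ & $\ceil{\frac{m-2}{4}}-1$ & $m-3$ & $0,\ 1,\ 2,\ 3$ & $[0,\,m-3]$\\
 & & & $m-2,\dots,m+1$ & $[m-2,\,2m-5]$\\
 & & & $m-1,\dots,m+2$ & $[m-1,\,2m-4]$\\
 & & & $2m-5,\ 2m-3,\ 2m-2,\ 2m$ & $[2m-3,\,3m-8]$\\
 & & & $3m-9,\dots,3m-6$ & $[3m-9,\,4m-12]$\\
\hline
\end{tabular}
\end{table}

\emph{Lower bounds.} Suppose that $P_{m,\bm{a}}$ is universal. We show that $s$ is at least the value in the table. In each case we choose an integer $n$ below both $r(m-3)$ and $3m-8$, and write $n=u+rN$, where $u\in S$ and $N$ is a sum of $s$ generalized $m$-gonal numbers. Then $N\leq m-4$, so \eqref{eqn:Guy} gives
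\[
s\geq \frac{n-u}{r}.
\]
Moreover $u\equiv n\pmod r$, and the summands of $u$ lie among $0,1,m-3,m$.

For $r=2$, take $n=m-2$. Parity excludes $u=m-3$, so $u\leq 1$ and $s\geq\ceil{\frac{m-3}{2}}=\floor{\frac m2}-1$.

For $r=3$, the possible summands are congruent to $0,1,m,m$ modulo $3$. If $m\equiv 0\pmod 3$, then $n=3m-10$ forces $u=2$. If $m\equiv 1\pmod 3$, then $n=3m-12$ forces $u=0$. Both give $s\geq m-4$. If $m\equiv 2\pmod 3$, then $n=2m-9$ forces $u=1$, the alternative being $u\geq 2(m-3)>n$. This gives $s\geq\frac{2m-10}{3}$.

For $r=4$, the bound \eqref{eqn:lower} is the required one unless $m\equiv 3\pmod 4$. In that case take $n=2m-4\equiv 2\pmod 4$. The possible summands are congruent to $0,1,0,3$ modulo $4$, so exactly two of the three summands of $u$ are odd, and these two are equal. As $2m>n$, both are $1$. Hence $u\leq 1+1+(m-3)$, and $s\geq\frac{m-3}{4}=\ceil{\frac{m-2}{4}}-1$.
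\end{proof}

\begin{thebibliography}{99}
\bibitem{BBK} S. Banerjee, M. Batavia, B. Kane, M. Kyranbay, D. Park, S. Saha, H. C. So, and P. Varyani, \emph{Fermat's polygonal number theorem for repeated generalized polygonal numbers}, J. Number Theory \textbf{220} (2021), 163--181; arXiv:1908.02102.
\bibitem{Cauchy} A.-L. Cauchy, \emph{D\'emonstration du th\'eor\`eme g\'en\'eral de Fermat sur les nombres polygones}, M\'em. Sci. Math. Phys. Inst. France \textbf{14} (1813--1815), 177--220.
\bibitem{Dickson} L. E. Dickson, \emph{All positive integers are sums of values of a quadratic function of $x$}, Bull. Amer. Math. Soc. \textbf{33} (1927), 713--720.
\bibitem{Gauss} C. F. Gauss, \emph{Disquisitiones Arithmeticae}, translated by A. A. Clarke, Yale University Press, New Haven, 1966.
\bibitem{GP} L. Goldmakher and P. Pollack, \emph{Refinements of Lagrange's four-square theorem}, arXiv:1703.03092.
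\bibitem{Guy} R. K. Guy, \emph{Every number is expressible as the sum of how many polygonal numbers?}, Amer. Math. Monthly \textbf{101} (1994), 169--172.
\bibitem{Hoffmann} D. W. Hoffmann, \emph{Sums of integers and sums of their squares}, arXiv:1902.07109.
\bibitem{Kim} D. Kim, \emph{Weighted sums of generalized polygonal numbers with coefficients $1$ or $2$}, arXiv:2006.04490.
\bibitem{Nathanson} M. B. Nathanson, \emph{A short proof of Cauchy's polygonal number theorem}, Proc. Amer. Math. Soc. \textbf{99} (1987), 22--24.
\bibitem{Park} D. Park, \emph{Determining universality of $m$-gonal form with first five coefficients}, arXiv:2012.15065.
\bibitem{Sun} Z.-W. Sun, \emph{A result similar to Lagrange's theorem}, J. Number Theory \textbf{162} (2016), 190--211.
\end{thebibliography}
\end{document}
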